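\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathscr H}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\nH}[1]{\|#1\|_{\mathscr H}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\fA}{\mathfrak A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

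\title[Energy-damped quintic wave equations]{Sharp Criteria for Attractors of Energy-Damped Quintic Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $u_{tt}-\Delta u+g(\|\nabla u\|^2+\|u_t\|^2)u_t+f(u)=h$ on a smooth bounded domain of $\R^3$. The $C^1$ source $f$ may have critical quintic growth, and the coefficient $g\ge0$ may vanish on an arbitrary closed set. We give a necessary and sufficient condition for the existence of a compact global attractor, and another one for quasi-stability. Both come from a closed system describing all weak limits of solutions. For $g(s)=\kappa+\gamma s^q$ we obtain a compact attractor for every $q>0$. This covers the quintic case left open by Lasiecka, Li and Narciso. For the same $g$, an exponential attractor exists in the energy space if and only if $(\kappa,h)\ne(0,0)$. The global attractor is then regular and finite dimensional, without any convexity of the domain. If $\kappa=0$ and $h=0$, the best rate at which a compact set attracts bounded sets is asymptotically $(q\gamma t)^{-1/(2q)}$.
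\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary $\Gamma$. We are concerned with the long-time behavior of the solutions $\bu=(u,u_t)$ of
\begin{equation}\label{P}
\left\{
\begin{aligned}
&u_{tt}-\Delta u+g\bigl(\nH{\bu}^2\bigr)u_t+f(u)=h\quad\text{in }\Omega\times(0,\infty),\\
&u|_\Gamma=0,\qquad \bu(0)=\bu_0\in\cH:=H^1_0(\Omega)\times L^2(\Omega).
\end{aligned}\right.
\end{equation}
Here $\nH{\bu}^2=\|\nabla u\|^2+\|u_t\|^2$, the force $h$ belongs to $L^2(\Omega)$, and $f$ grows at most like $|u|^5$. The principal example of a damping coefficient is
\begin{equation}\label{power}
g(s)=\kappa+\gamma s^q,\qquad \kappa\ge0,\quad\gamma>0,\quad q>0 .
\end{equation}
The damping term is nonlocal and in general not monotone, and it switches off whenever $\nH{\bu}^2$ is a zero of $g$. We determine exactly when it is strong enough to produce a compact attractor.

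\subsection{General comments}

\subsubsection{\bf Energy modulated dissipation}
This kind of damping goes back to Krasovskii and to Balakrishnan and Taylor; see \cite{LLN} for its history. In infinite dimensions it need not give compactness. Noncompact attractors were found for degenerate coefficients by Chueshov \cite[Section 5.3.3]{Ch} and, for beams, in \cite{GJNV}. For power laws, compact attractors were obtained through nonlinear multipliers in \cite{GJLN}, and later by Narciso and by Zhou and Yang; see the account in \cite{VN}, where fractional waves are treated for $q\in[1/2,2]$. Tang, Yan, Xu and Zhong \cite{TYXZ} proved finite dimensionality for a related degenerate model with a cubic source and no force.

\subsubsection{\bf Quintic and subquintic forcings}
Quintic waves on bounded domains are globally well posed by the work of Burq, Lebeau and Planchon \cite{BLP}, which extends that of Shatah and Struwe \cite{SS}. Kalantarov, Savostianov and Zelik \cite{KSZ} constructed the attractor for constant damping. The monotone nonlocal damping $J(\|u_t\|^2)u_t$ is studied in \cite{ZLZM}.

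The closest work is that of Lasiecka, Li and Narciso \cite{LLN}. They obtain a compact attractor for \eqref{P}--\eqref{power} when $q\in[1/2,2]$ and $f$ has growth $\rho<5$. If in addition $\kappa>0$, $f\in C^2$ and $\Gamma$ is strictly convex, they prove quasi-stability. This gives finite dimension, regularity, and an exponential attractor whose dimension is finite in a weaker space. They leave the quintic case open.

\subsubsection{\bf What is new?}
Our criteria involve the solutions of the \emph{undamped} equation
\begin{equation}\label{P0}
v_{tt}-\Delta v+f(v)=h,\qquad v|_\Gamma=0 .
\end{equation}
For such a solution and a constant $m\ge0$, consider the property
\begin{equation}\label{undamped}
g\bigl(\nH{\bv(t)}^2+m\bigr)=0\qquad\text{for all }t\in\R .
\end{equation}
Under Assumption~\ref{A}, which allows quintic sources and nonmonotone $g\ge 0$, we prove the following.
\begin{itemize}
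\item A compact global attractor exists {\bf if and only if} \eqref{undamped} never holds with $m>0$ (Theorem~\ref{main1}).
\item The system is quasi-stable on an absorbing set {\bf if and only if} \eqref{undamped} never holds with $m\ge0$. The attractor is then finite dimensional and bounded in $H^2\times H^1$, and there is an exponential attractor in $\cH$ itself (Theorem~\ref{main2}).
\end{itemize}
For nondecreasing $g$, both conditions reduce to one threshold $s_*$, which does not depend on $g$. The first says that $g>0$ on $(s_*,\infty)$, and the second that $g(s_*)>0$.

For the power law \eqref{power}, the compact attractor therefore exists for all $q>0$ and up to quintic growth. For its finer properties, convexity and $f\in C^2$ are not needed, and $\kappa>0$ is replaced by $(\kappa,h)\neq(0,0)$. The last condition is necessary for exponential attraction: Theorem~\ref{main3} gives the optimal algebraic rate, with its constant, when $\kappa=0$ and $h=0$.

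Two limitations should be noted. At quintic growth we keep a weak form, \eqref{sign}, of the sign condition of \cite{KSZ}; it is automatic below quintic growth. Also, when a compact attractor exists but quasi-stability fails, we make no claim about its dimension or regularity.

\subsubsection{\bf How is the problem handled?}
We show that weak limits of solutions of \eqref{P} obey the closed system
\begin{equation}\label{Pm}
\left\{
\begin{aligned}
&v_{tt}-\Delta v+a(t)v_t+f(v)=h,\qquad v|_\Gamma=0,\\
&m'=-a(t)\,m,\qquad a(t)=g\bigl(\nH{\bv(t)}^2+m(t)\bigr),
\end{aligned}\right.
\end{equation}
where $m/2\ge0$ is the energy lost in the limit. This system extends \eqref{P} continuously to a space in which the energy has compact sublevel sets. LaSalle's principle then identifies \eqref{undamped} as the only obstruction. The idea is related to Ball's energy method \cite{Ball} and to defect measures \cite{Ge}.

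At quintic growth, two facts are needed to derive \eqref{Pm}. First, potential energy concentrates at no more than countably many times. We obtain this by adapting the dilation argument of \cite{SS,BLP} to sequences. Second, weak limits satisfy the energy identity. This follows from Proposition~\ref{weak}, an auxiliary regularity statement for weak solutions; for related uniqueness results see \cite{MP,MLS} and, for the Schr\"odinger equation, \cite{CHS}.

\section{Well-posedness}

\subsection{Phase space and assumptions}
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $\Box=\partial_t^2-\Delta$. Let $A=-\Delta$ be the Dirichlet Laplacian, with eigenvalues $\lambda_j$ and orthonormal eigenfunctions $\omega_j$. Let $\mathcal P_N$ be the projection onto the first $N$ of them, and $\mathcal Q_N=I-\mathcal P_N$. Operators act on pairs componentwise. Put $\cH_1=D(A)\times H^1_0(\Omega)$ and $F(s)=\int_0^sf$.

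\begin{assumption}\label{A}\leavevmode
\begin{itemize}
\item The function $g:[0,\infty)\to[0,\infty)$ is continuous and locally Lipschitz on $(0,\infty)$, and $sg'(s)\to0$ as $s\to0^+$ outside a null set.
\item The source $f\in C^1(\R)$ satisfies $f(0)=0$ and
\begin{gather}
|f'(s)|\le C(1+s^4),\qquad \liminf_{|s|\to\infty}f'(s)>-\lambda_1,\label{growth}\\
\liminf_{|s|\to\infty}\frac{sf(s)-4F(s)}{s^6}\ge0.\label{sign}
\end{gather}
\item The force $h$ belongs to $L^2(\Omega)$.
\end{itemize}
\end{assumption}

This assumption is in force throughout the paper.

\begin{remark}
The coefficients \eqref{power} and all locally Lipschitz $g\ge0$ are allowed. Condition \eqref{sign} holds whenever $f(s)=cs^5+o(|s|^5)$ with $c\ge0$. In particular, the hypotheses of \cite{LLN} imply ours.
\end{remark}

For $M,\eps>0$ there is a constant $C_\eps=C_\eps(M)$ such that
\begin{equation}\label{glip}
|g(r_1^2)-g(r_2^2)|\le\Bigl(\frac{\eps}{r_2}+C_\eps\Bigr)|r_1-r_2|,\qquad 0\le r_1\le M,\quad 0<r_2\le M .
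\end{equation}
If $r_1\ge r_2/2$, this follows from $|\frac{d}{dr}g(r^2)|\le\frac{\eps}{2r}+C_\eps$. Otherwise $|r_1-r_2|\ge r_2/2$, and uniform continuity bounds the left side by $\eps/2+C_\eps|r_1-r_2|$. By \eqref{glip}, the map $x\mapsto g(|x|^2)x$ is Lipschitz on bounded subsets of any Hilbert space.

Fix $K\ge0$ with $f'\ge-K$, and put $f_0(s)=f(s)+Ks$ and $F_0(s)=F(s)+Ks^2/2$. Then $f_0$ is nondecreasing and $F_0\ge0$. Since $f_0(s)^2=2\int_0^sf_0f_0'\le C(1+s^4)F_0(s)$, we have
\begin{equation}\label{fF}
|f_0(s)|\le Cs^2F_0(s)^{1/2}\le Cs^4F_0(s)^{1/6},\qquad |s|\ge1 .
\end{equation}
The energy is
\[
E(\bu)=\tfrac12\nH{\bu}^2+\int_\Omega F(u)\,dx-(h,u).
\]
By \eqref{growth}, both $2F(s)$ and $sf(s)$ are bounded below by $-\lambda s^2-C$ for some $\lambda<\lambda_1$. Hence $E(\bu)\ge c\nH{\bu}^2-C$, and the set $\cN\subset\cH$ of stationary states is bounded. The functional $E$ is continuous, and bounded on bounded sets. Fatou's lemma for $F_0$ gives
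\begin{equation}\label{lsc}
\bu_n\rightharpoonup\bu\quad\Longrightarrow\quad E(\bu_n)\ge E(\bu)+\tfrac12\nH{\bu_n-\bu}^2-o(1).
\end{equation}
In particular $E$ has a minimizer, so $\cN\ne\emptyset$.

\subsection{Strichartz estimates and Shatah--Struwe solutions}
We use the following case of \cite[Theorem 1.1]{BSS}, combined with Duhamel's formula.

\begin{proposition}[Blair--Smith--Sogge]
Let $(p,r,\sigma)$ be one of the triples
\[
(4,12,0),\qquad(\tfrac72,14,0),\qquad(\tfrac{13}4,26,\tfrac1{26}),
\]
all of which satisfy $\frac3p+\frac2r\le1$ and $\frac1p+\frac3r=\frac12-2\sigma$. Let $I$ be an interval with $|I|\le1$, and let $t_0\in I$. Then finite energy solutions of the linear Dirichlet problem satisfy
\[
\|z\|_{L^p(I;L^r)}\le C\bigl(\nH{A^\sigma\mathbf z(t_0)}+\|A^\sigma\Box z\|_{L^1(I;L^2)}\bigr).
\]
\end{proposition}

Suppose that $\nH{A^\sigma\mathbf z(t)}\le M$ for all $t\in I$. Divide $I$ into at most $1+M^{-1}\|A^\sigma\Box z\|_{L^1(I;L^2)}$ intervals, on each of which $A^\sigma\Box z$ has $L^1L^2$ norm at most $M$. Summing the $p$-th powers gives
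\begin{equation}\label{sub}
\int_I\|z\|_r^p\,dt\le CM^{p-1}\bigl(M+\|A^\sigma\Box z\|_{L^1(I;L^2)}\bigr).
\end{equation}

Each of our wave equations can be written as
\begin{equation}\label{aux}
\Box u+f_0(u)=G,\qquad u|_\Gamma=0,\qquad G\in L^\infty(I;L^2).
\end{equation}

\begin{definition}
A {\bf weak solution} of \eqref{aux} on a compact interval $I$ is a distributional solution with $\bu\in L^\infty(I;\cH)$. We always take its weakly continuous representative. It is a {\bf Shatah--Struwe solution} if moreover $u\in L^4(I;L^{12})$.
\end{definition}

H\"older's and Sobolev's inequalities give
\begin{equation}\label{flip}
\|f(u)-f(v)\|\le C\bigl(1+\|u\|_{12}^4+\|v\|_{12}^4\bigr)\|\nabla(u-v)\| .
\end{equation}
Thus a Shatah--Struwe solution has $\Box u\in L^1(I;L^2)$, and so $\bu\in C(I;\cH)$. The usual first order multiplier identities hold for it. Indeed, for the linear part one passes to the limit from $\mathcal P_Nu$; the normal derivatives converge in $L^2(I\times\Gamma)$ by the trace estimate of \cite{LLT}. For $F_0(u)$ the chain rule applies, since $f_0(u)\nabla_{t,x}u\in L^1$. In particular,
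\begin{equation}\label{Eaux}
\frac d{dt}E(\bu)=(G-Ku-h,u_t).
\end{equation}
Similarly, for $e=e(u)=\frac12(u_t^2+|\nabla u|^2)+F_0(u)$ and $\varphi\in C^1(I\times\overline\Omega)$,
\begin{equation}\label{local}
\frac d{dt}\int_\Omega\varphi e\,dx=\int_\Omega\bigl(\varphi_te-u_t\nabla u\cdot\nabla\varphi+\varphi Gu_t\bigr)dx .
\end{equation}

\subsection{Non-concentration of the potential energy}

\begin{lemma}\label{noncon}
Let $u_n$ be Shatah--Struwe solutions of \eqref{aux} on $[0,T]$, with right-hand sides $G_n$, such that $\nH{\bu_n(t)}+\|G_n(t)\|\le M$. Assume that $e(u_n)(0)\,dx$ converges weakly-$*$ to a measure $\mu$ on $\overline\Omega$. Then for each $\delta>0$ there are $\Lambda\ge1$ and $\tau_0>0$ such that
\[
\limsup_{n\to\infty}\int_{\{|u_n(\tau)|>\Lambda\}}F_0(u_n(\tau))\,dx\le\delta\qquad\text{for all }0<\tau\le\tau_0 .
\]
\end{lemma}

\begin{proof}
We may assume $T\le 1$. Extend $u=u_n$ by zero outside $\Omega$, and take a point $x_0\in\overline\Omega$ as the origin. For $0<b\le\tau\le T$ and $3\tau\le R\le1$ put
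\[
\eta=\int_{b<|x|<2R}e(0)\,dx+\frac\tau R,\qquad W=\nabla u+\frac{x}{|x|^2}u .
\]
Constants below do not depend on $n,b,\tau,R$. By Hardy's inequality, $\|W\|\le C$.

\emph{Step 1: the exterior of the cone.} Use \eqref{local} with $\varphi=\phi(|x|-t)\psi(|x|+t)$, where $\phi\ge0$ is nondecreasing and $\psi\ge0$ is nonincreasing. Since $\varphi_t\le-|\nabla\varphi|$, we obtain
\begin{equation}\label{ext1}
\int_{b+t<|x|<R}e(t)\,dx\le C\eta,\qquad0\le t\le\tau .
\end{equation}
Integrate the radial derivative of $u$ over $(s,R)$ and over $(R,\infty)$. The Cauchy--Schwarz inequality gives
\[
s\int_{S^2}u(t,s\omega)^2\,d\omega\le2\int_{s<|x|<R}|\nabla u|^2dx+\frac{2s}R\|\nabla u\|^2\le C\eta,\qquad b+t<s<3\tau .
\]
Consequently
\begin{equation}\label{ext2}
\int_{b+t<|x|<3\tau}\bigl(u^2+|x|^2|W|^2\bigr)dx\le C\tau^2\eta,\qquad0\le t\le\tau .
\end{equation}

\emph{Step 2: the interior.} Multiplying \eqref{aux} by $\Psi=tu_t+x\cdot\nabla u+u=tu_t+x\cdot W$ gives
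\[
\partial_t\bigl(te+u_t\,x\cdot W\bigr)-\dv\bigl(\Psi\nabla u+(u_t^2-e)x\bigr)+uf_0(u)-4F_0(u)=G\Psi .
\]
Let $0\le\chi\le1$ be smooth, equal to $1$ for $|x|\le2\tau$ and to $0$ for $|x|\ge3\tau$, with $|\nabla\chi|\le C/\tau$. Set $J(t)=\int\chi\,(te+u_t\,x\cdot W)\,dx$. Then $J(\tau)-J(0)$ is a sum of four terms.
\begin{itemize}
\item The term containing $\nabla\chi$ is at most $C\tau\eta$, by \eqref{ext1} and \eqref{ext2}.
\item The boundary term $\frac12\int_0^\tau\!\int_\Gamma\chi\,(x\cdot\nu)|\partial_\nu u|^2$ is at most $C_{x_0}\tau^2$. Indeed, $|x\cdot\nu|\le C_{x_0}|x|^2$ on $\Gamma$. Moreover $\int_0^T\!\int_\Gamma|\partial_\nu u|^2\le C(M)$. To see this, use the multiplier $Y\cdot\nabla u$, with $Y$ a smooth extension of the normal $\nu$; the nonlinear term becomes $-\int F_0(u)\dv Y$.
\item By \eqref{sign}, $4F_0(s)-sf_0(s)\le\eps s^6+C_\eps$ for every $\eps>0$. Hence the nonlinear term is at most $C\eps\tau+C_\eps\tau^4$.
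\item The term containing $G$ is at most $C\tau^2$.
\end{itemize}
Splitting the integral at $|x|=b$, we also find $|J(0)|\le Cb+C\tau\eta$.

Next, $|W|^2=|\nabla u|^2+\dv(u^2x/|x|^2)$, so $\int\chi|\nabla u|^2\ge\int\chi|W|^2-C\eta$ by \eqref{ext2}. At time $\tau$ this gives
\begin{align*}
J(\tau)&\ge\int\chi\Bigl(\tau F_0(u)+\frac{\tau-|x|}2\bigl(u_t^2+|W|^2\bigr)\Bigr)dx-C\tau\eta\\
&\ge\tau\int\chi F_0(u)\,dx-Cb-C\tau\eta .
\end{align*}
In the last step we treated the regions $\tau<|x|\le\tau+b$ and $|x|>\tau+b$ separately. Combining these bounds with \eqref{ext1}, we get
\[
\int_{|x|<R}F_0(u(\tau))\,dx\le C\eta+Cb/\tau+o(1),
\]
where $o(1)\to0$ as $\tau\to0$, uniformly in $n$ and $b$. Let $n\to\infty$ and then $b\to0$:
\[
\limsup_n\int_{|x|<R}F_0(u_n(\tau))\,dx\le C\mu(\{0<|x|\le2R\})+C\tau/R+o(1).
\]
For a suitable $R=R(x_0)$, the right side is less than $\delta$ for all small $\tau$.

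\emph{Step 3: covering.} Cover $\overline\Omega$ by finitely many of the balls $B_i$ just obtained. Choose smooth $\chi_i$ supported in $B_i$ with $\sum\chi_i^2=1$ on $\overline\Omega$. For $\Lambda\ge1$ put $w=(|u_n(\tau)|-\Lambda/2)_+$. Then $F_0(u_n(\tau))\le Cw^6$ where $|u_n(\tau)|>\Lambda$, and $\|w\|^2\le C\Lambda^{-4}$. For each small $\tau$ and all large $n$, H\"older's and Sobolev's inequalities yield
\[
\int_{\{|u_n(\tau)|>\Lambda\}}F_0(u_n(\tau))\,dx\le C\delta^{2/3}\sum_i\|\chi_iw\|_6^2\le C\delta^{2/3}\bigl(M^2+C_\chi\Lambda^{-4}\bigr).
\]
Only $C_\chi$ depends on the covering. Choose $\Lambda^4\ge C_\chi$. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{noblow}
Let $u$ be a Shatah--Struwe solution of \eqref{aux} on every $[0,T']$ with $T'<T<\infty$. If $\nH{\bu}$ and $\|G\|$ are bounded on $[0,T)$, then $u\in L^4(0,T;L^{12})$.
\end{proposition}

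\begin{proof}
Apply Lemma~\ref{noncon} to $u_n(t)=u(T_n-t)$, where $T_n\uparrow T$ is chosen so that the initial energy measures converge. By Fatou's lemma, $\int_{\{|u(t)|>\Lambda\}}F_0(u(t))\le\delta$ for $T-\tau_0\le t<T$, and we may assume $\tau_0\le1$. For these $t$, \eqref{fF} gives $\|f_0(u)\|\le C_\Lambda+C\delta^{1/6}\|u\|_{12}^4$. By \eqref{sub},
\[
\int_{T-\tau_0}^{T'}\|u\|_{12}^4\,dt\le C_\Lambda+C\delta^{1/6}\int_{T-\tau_0}^{T'}\|u\|_{12}^4\,dt .
\]
Take $\delta$ small and let $T'\to T$.
\end{proof}

\subsection{Global existence}
Put $\cE(\bv,m)=E(\bv)+m/2$.

\begin{theorem}[Global existence]\label{global}
For all data in $\cH\times[0,\infty)$, system \eqref{Pm} has a unique solution on $[0,\infty)$ such that $v$ is a Shatah--Struwe solution on compact intervals. Uniqueness also holds backward in time, and
\begin{equation}\label{energy}
\frac d{dt}\cE(\bv,m)=-a(t)\bigl(\|v_t\|^2+m/2\bigr).
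\end{equation}
Taking $m=0$, we obtain a semigroup $S_t$ for \eqref{P}. For data in a bounded set $B$,
\begin{equation}\label{gronwall}
\nH{\bu^1(t)-\bu^2(t)}\le\nH{\bu^1(0)-\bu^2(0)}\exp\Bigl(C_B\int_0^t\bigl(1+\|u^1\|_{12}^4+\|u^2\|_{12}^4\bigr)ds\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Use $\ell=\sqrt m$ as the unknown, so that $\ell'=-a\ell/2$. By \eqref{glip}, the terms $av_t$ and $a\ell$ are Lipschitz functions of $(\bv,\ell)$ on bounded subsets of $\cH\times\R$.

Consider the closed subset of $C([0,T];\cH\times\R)$ on which the norm exceeds that of the data by at most $1$ and $\|v\|_{L^4(0,T;L^{12})}\le\delta$. By \eqref{flip}, the Duhamel term has size and Lipschitz constant at most $C(T+\delta^4)$ there. Choose $\delta$ small, and then $T\le\delta^4$ so that the free wave has $L^4L^{12}$ norm at most $\delta/2$. The contraction principle gives a local solution. Gronwall's lemma gives \eqref{gronwall} and uniqueness in both time directions.

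Identity \eqref{energy} follows from \eqref{Eaux}, and it bounds $(\bv,m)$. If the maximal time were finite, Proposition~\ref{noblow} with $G=h+Kv-av_t$ would extend the solution continuously to that time, and hence beyond it.
\end{proof}

The case $g=0$ shows that \eqref{P0} is uniquely solvable on $\R$, with bounded solutions.

\subsection{Weak solutions}
The bounds above are not uniform on bounded sets of data, so they do not pass to weak limits. The next result replaces such uniformity.

\begin{proposition}\label{weak}
Every weak solution of \eqref{aux} on a compact interval $I$ is a Shatah--Struwe solution.
\end{proposition}

\begin{proof}
\emph{Step 1. If $\bu$ is strongly continuous at $t_0$, then $u\in L^4L^{12}$ near $t_0$.}
Let $\eps\in(0,1)$. Choose a free wave $y$ with finitely many modes and a neighborhood $J$ of $t_0$ in $I$, with $|J|\le1$, such that $w=u-y$ satisfies $\nH{\mathbf w}\le\eps$ on $J$. Then
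\begin{equation}\label{pointwise}
|\Box w|\le C|w|^5+H,\qquad H\in L^\infty(J;L^2).
\end{equation}
In this step $C$ depends only on $f$ and $\Omega$.

The operators $P_j=\exp(-4^{-j}A)$, $j\ge0$, preserve positivity. They are dominated by the heat semigroup of $\R^3$, so $\|P_j\|_{L^r\to L^s}\le C2^{3j(1/r-1/s)}$ for $r\le s$. Put
\[
z_j=P_jw,\qquad w_k=z_k-z_{k-1},\qquad D_j=1+\|P_j\Box w\|_{L^1(J;L^2)} .
\]
The sequence $D_j$ is nondecreasing. It is $O(2^j)$, because $\Box w\in L^\infty(J;L^{6/5})$. Hence
\[
D_j^*:=\sup_{k\ge j}2^{j-k}D_k<\infty .
\]
By \eqref{sub},
\begin{equation}\label{low}
\int_J\|z_j\|_{12}^4\,dt\le C\eps^3D_j,\qquad \int_J\|z_j^5\|\,dt\le\int_J\|z_j\|_6\|z_j\|_{12}^4\,dt\le C\eps^4D_j .
\end{equation}
Now apply \eqref{sub} with the third triple to $P_{k+1}z_{k+1}$, using $\|A^{1/26}P_{k+1}\|_{L^2\to L^2}\le C2^{k/13}$. Since $z_k=P_{k+1}^3z_{k+1}$, we find
\[
\int_J\|z_k\|_\infty^{13/4}dt\le C2^{3k/8}\int_J\|P_{k+1}z_{k+1}\|_{26}^{13/4}dt\le C2^{5k/8}\eps^{9/4}D_{k+1}.
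\]
The spectral theorem gives $\|w_k\|\le C2^{-k}\eps$. Therefore
\[
\int_J\|w_k\|_{40/7}^5\,dt\le\int_J\|w_k\|^{7/4}\|w_k\|_\infty^{13/4}dt\le C\eps^42^{-9k/8}D_{k+1}.
\]
Insert $w=z_j+\sum_{k>j}w_k$ into \eqref{pointwise} and use $\|P_j\|_{L^{8/7}\to L^2}\le C2^{9j/8}$. With $C_H=1+\|H\|_{L^1L^2}$ we obtain
\[
D_j\le C_H+C\eps^4D_j+C\eps^4\Bigl(\sum_{k>j}\bigl(2^{-9(k-j)/8}D_{k+1}\bigr)^{1/5}\Bigr)^5\le C_H+C\eps^4D_j^* .
\]
The series converges because $9/8>1$. Since $2^{j-k}D_k^*\le D_j^*$ for $k\ge j$, it follows that $D_j^*\le C_H+C\eps^4D_j^*$. For small $\eps$, the sequence $D_j$ is thus bounded, and \eqref{low} gives $w\in L^4(J;L^{12})$.

\emph{Step 2.} Let $\Sigma\subset I$ be the closed set of times having no neighborhood on which $u\in L^4L^{12}$. Suppose that $\Sigma\ne\emptyset$. By \eqref{lsc}, $t\mapsto E(\bu(t))$ is lower semicontinuous. By Baire's theorem, its restriction to $\Sigma$ is continuous at some $t_0\in\Sigma$.

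For $t\in I\setminus\Sigma$, let $t'$ be the point of $\Sigma$ closest to $t$ in the closed interval between $t$ and $t_0$. By Proposition~\ref{noblow} or its time reversal, $u$ is a Shatah--Struwe solution on the closed interval between $t$ and $t'$. Hence \eqref{Eaux} gives $|E(\bu(t))-E(\bu(t'))|\le C|t-t_0|$, with $C$ independent of $t$. So $E(\bu(\cdot))$ is continuous at $t_0$ as a function on $I$. By \eqref{lsc}, $\bu$ is strongly continuous at $t_0$. Step 1 now contradicts $t_0\in\Sigma$.
\end{proof}

\section{Global Attractor}

\subsection{Statement of the main result}
We identify $\cH$ with the subset $\cH\times\{0\}$ of $X=\cH\times[0,\infty)$. The terminology on attractors is recalled in Appendix~\ref{app}.

\begin{definition}
A pair $(\bv_0,m)\in X$ is an {\bf undamped state} if the solution of \eqref{P0} with $\bv(0)=\bv_0$ satisfies \eqref{undamped}. The set of undamped states is denoted by $\cU$.
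\end{definition}

\begin{theorem}\label{main1}
Under Assumption~\ref{A}, the system $(\cH,S_t)$ has a compact global attractor $\fA$ if and only if $\cU\subset\cH$, that is, if and only if no undamped state has $m>0$. In that case
\[
\fA=\mathcal M^u(\cN\cup\cU),
\]
and every full trajectory in $\fA$ approaches $\cN\cup\cU$ in $\cH$ as $t\to\pm\infty$.
\end{theorem}

To make the criterion explicit, define
\begin{equation}\label{sstar}
s_*=\inf\Bigl\{\sup_{t\in\R}\nH{\bv(t)}^2:\ v\text{ solves }\eqref{P0}\Bigr\}.
\end{equation}
Averaging \eqref{P0} over long time intervals gives $\|A^{-1/2}h\|\le C(s_*^{1/2}+s_*^{5/2})$. Thus $s_*=0$ exactly when $h=0$. If $f=0$, the same averaging and the stationary solution $A^{-1}h$ give $s_*=\|A^{-1/2}h\|^2$.

\begin{corollary}\label{cor1}
Let $g$ be nondecreasing. An undamped state with second component $m$ exists if and only if $g(s_*+m)=0$. Hence a compact global attractor exists if and only if $g>0$ on $(s_*,\infty)$. For the coefficients \eqref{power} it always exists, and it equals $\mathcal M^u(\cN)$.
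\end{corollary}

Both results rest on Proposition~\ref{limit} below. They are proved in Section~\ref{proofs}.

\subsection{The extended dynamical system}
Let $\Phi_t$ be the semigroup on $X$ generated by \eqref{Pm}. We give $X$ the metric
\[
d(\xi^1,\xi^2)=\|\bv^1-\bv^2\|_{L^2\times H^{-1}}+|\cE(\xi^1)-\cE(\xi^2)|,\qquad\xi^i=(\bv^i,m^i).
\]
It has three basic properties.
\begin{itemize}
\item[(X1)] The sets $X_R=\{\cE\le R\}$ are compact and positively invariant.
\item[(X2)] If $(\bv_n,m_n)\to(\bv,m)$, then $\bv_n\rightharpoonup\bv$ in $\cH$ and $\limsup_n(\nH{\bv_n-\bv}^2+m_n)\le m$. In particular, $d$ induces the norm topology on $\cH$.
\item[(X3)] The points $\bv+(0,\sqrt m\,\omega_n)\in\cH$ converge in $X$ to $(\bv,m)$.
\end{itemize}
For (X1), a sequence in $X_R$ has a subsequence with $\bv_n\rightharpoonup\bv$ and $\cE(\bv_n,m_n)\to c$. By \eqref{lsc}, $m=2(c-E(\bv))\ge0$, so $(\bv,m)$ is its limit. Property (X2) follows from \eqref{lsc}, and (X3) from $\omega_n\rightharpoonup0$.

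\begin{proposition}[Weak limits]\label{limit}
Let $\xi_n\to\xi$ in $X$, and let $T>0$. Write $\Phi_t\xi_n=(\bv_n(t),m_n(t))$ and $\Phi_t\xi=(\bv(t),m(t))$, and let $a_n$, $a$ be the corresponding damping coefficients. Then $\Phi_t\xi_n\to\Phi_t\xi$ in $X$ uniformly on $[0,T]$, and
\begin{equation}\label{norms}
\nH{\bv_n}^2+m_n\to\nH{\bv}^2+m,\qquad a_n\to a\qquad\text{in }L^1(0,T).
\end{equation}
In particular, $\Phi_t$ and $S_t$ are jointly continuous in time and data.
\end{proposition}

\begin{proof}
By uniqueness, it suffices to show that every subsequence has a further subsequence converging in this sense to \emph{some} solution $(\bv,m)$ of \eqref{Pm} with data $\xi$.

\emph{Step 1: the limit.} The functions $\bv_n$, $m_n$, $a_n$ are uniformly bounded. By the equation, \eqref{energy} and the Arzel\`a--Ascoli theorem, we may assume that
\begin{gather*}
\bv_n\to\bv\ \text{ in }C([0,T];L^2\times H^{-1}),\qquad \cE(\bv_n,m_n)\to\cE_\infty\ \text{ in }C([0,T]),\\
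a_n\rightharpoonup a\ \text{ weakly-$*$ in }L^\infty(0,T).
\end{gather*}
By \eqref{local}, we may also assume that the measures $e(v_n)(t)\,dx$ converge weakly-$*$ for every $t$. The limit $v$ is a weak solution of $\Box v+av_t+f(v)=h$. By Proposition~\ref{weak} it is a Shatah--Struwe solution, so
\begin{equation}\label{Ev}
\frac d{dt}E(\bv)=-a\|v_t\|^2 .
\end{equation}
Define $m=2(\cE_\infty-E(\bv))$. Then $m\ge0$ by \eqref{lsc}, and $(\bv(0),m(0))=\xi$.

\emph{Step 2: no potential energy is lost.} Put
\[
c(t)=\lim_{\Lambda\to\infty}\limsup_{n\to\infty}\int_{\{|v_n(t)|>\Lambda\}}F_0(v_n(t))\,dx .
\]
Lemma~\ref{noncon} shows that $c(t)\to0$ as $t\downarrow t_0$, for every $t_0\in[0,T)$. Each point of the set $\{c>\delta\}$ is therefore isolated from the right, so this set is countable. Hence $c(t)=0$ for all but countably many $t$.

At such a time, $F_0(v_n(t))$ is uniformly integrable. So is $v_nf_0(v_n)$, because $|sf_0(s)|\le C|s|^3F_0(s)^{1/2}$ for $|s|\ge1$. By Vitali's theorem,
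\[
\int_\Omega F(v_n)\,dx\to\int_\Omega F(v)\,dx,\qquad (f(v_n),v_n)\to(f(v),v).
\]
The first limit gives $\nH{\bv_n}^2+m_n\to\nH{\bv}^2+m$ almost everywhere. This proves \eqref{norms}, with $a=g(\nH{\bv}^2+m)$.

\emph{Step 3: equipartition.} Compare the identity
\[
\frac d{dt}(v_t,v)=\|v_t\|^2-\|\nabla v\|^2-(f(v)-h+av_t,v)
\]
with the one for $v_n$. Since $(\partial_tv_n,v_n)\to(v_t,v)$ boundedly, Step 2 shows that
\[
\|\partial_tv_n\|^2-\|\nabla v_n\|^2\rightharpoonup\|v_t\|^2-\|\nabla v\|^2\quad\text{weakly-$*$ in }L^\infty(0,T).
\]
Adding the first limit in \eqref{norms}, we get $2\|\partial_tv_n\|^2+m_n\rightharpoonup2\|v_t\|^2+m$. As $a_n\to a$ in $L^1$, we can pass to the limit in \eqref{energy} and obtain $\cE_\infty'=-a(\|v_t\|^2+m/2)$. Subtracting \eqref{Ev} gives $m'=-am$.
\end{proof}

\subsection{Proof of the criterion}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main1}]
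\emph{Necessity.} Let $(\bv(0),m)\in\cU$ with $m>0$. Then $(\bv(t),m)$, $t\in\R$, is a full trajectory of $\Phi_t$, and $\bv$ is bounded. The points
\[
x_{k,n}=\bv(-k)+(0,\sqrt m\,\omega_n)
\]
form a bounded subset of $\cH$. By (X3) and Proposition~\ref{limit}, we can choose $n_k$ so that $S_kx_{k,n_k}\to(\bv(0),m)$ in $X$. This limit lies outside $\cH$, so no subsequence converges in $\cH$. Hence no compact set attracts $\{x_{k,n}\}$.

\emph{Sufficiency.} Assume $\cU\subset\cH$, and fix $x_0\in\cN$. A zero $s>\nH{x_0}^2$ of $g$ would give the undamped state $(x_0,s-\nH{x_0}^2)\notin\cH$. So the zero set of $g$ is bounded, and $\cN\cup\cU\subset X_{R_0}$ for some $R_0$.

We claim that a full trajectory of $\Phi_t$ on which $\cE$ is constant lies in $\cN\cup\cU$. By \eqref{energy}, it satisfies $a(\|v_t\|^2+m/2)\equiv0$. If $a\equiv0$, it lies in $\cU$. If $a(t_0)>0$, then $m=0$ and $v_t=0$ near $t_0$, and by uniqueness the trajectory is stationary. This proves the claim.

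Now let $(\bv(t),m(t))$ be any full trajectory contained in some $X_R$. Its $\alpha$- and $\omega$-limit sets are nonempty and invariant, and $\cE$ is constant on each. They therefore lie in $\cN\cup\cU\subset\cH$. By (X2),
\[
m(t)\to0,\qquad\dist_{\cH}(\bv(t),\cN\cup\cU)\to0\qquad\text{as }t\to\pm\infty .
\]
Both $m$ and $\cE$ are nonincreasing. Looking at $t\to-\infty$, we conclude that $m\equiv0$ and $\cE\le R_0$ along the trajectory.

Thus the compact invariant set $\fA=\bigcap_{t\ge0}\Phi_tX_{R_0}$ is the union of all such trajectories, and it lies in $\cH$. It equals $\mathcal M^u(\cN\cup\cU)$, and it is compact in $\cH$ by (X2).

Finally, let $x_n$ be bounded in $\cH$ and $t_n\to\infty$. By (X1) and Proposition~\ref{limit}, a subsequence of the orbits $t\mapsto\Phi_{t_n+t}x_n$ converges to a full trajectory in some $X_R$. Along it, $S_{t_n}x_n$ converges to a point of $\fA$ in $X$, hence in $\cH$. So $\fA$ attracts bounded sets.
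\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The infimum in \eqref{sstar} is attained. Indeed, by (X1) and Proposition~\ref{limit} with $g=0$, used in both time directions, a minimizing sequence has a subsequence converging weakly at each time to a solution of \eqref{P0}.

If $g(s_*+m)=0$, a minimizer satisfies \eqref{undamped} by monotonicity. Conversely, \eqref{undamped} gives $g(\sup_t\nH{\bv}^2+m)=0$ by continuity, and so $g(s_*+m)=0$. For \eqref{power}, the only possible undamped state is the origin, which is then stationary.
\end{proof}

\section{Properties of the Global Attractor}

\subsection{Finite dimensionality, regularity, and exponential attractors}

\begin{theorem}\label{main2}
Under Assumption~\ref{A}, the system $(\cH,S_t)$ is quasi-stable on some bounded absorbing set if and only if $\cU=\emptyset$. For nondecreasing $g$ this means $g(s_*)>0$. When $\cU=\emptyset$, we have $\fA=\mathcal M^u(\cN)$ and:
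\begin{itemize}
\item[\bf I.] {\bf (Finite dimensionality).} $\fA$ has finite fractal dimension in $\cH$.
\item[\bf II.] {\bf (Regularity).} $\fA$ is bounded in $\cH_1$. On its full trajectories, $\|\Delta u\|+\|\nabla u_t\|+\|u_{tt}\|$ is uniformly bounded.
\item[\bf III.] {\bf (Exponential attractor).} There is an exponential attractor of finite fractal dimension in $\cH$.
\end{itemize}
\end{theorem}

For the power law, only one case is not covered by this theorem.

\begin{theorem}[Optimal rate]\label{main3}
Let $g(s)=\gamma s^q$ with $\gamma,q>0$, and let $h=0$. Put $\varrho(t)=(q\gamma t)^{-1/(2q)}$.
\begin{itemize}
\item[(i)] For every compact $\mathcal K\subset\cH$ and every ball $B$ centered at the origin,
\[
\liminf_{t\to\infty}\ \dist_{\cH}(S_tB,\mathcal K)/\varrho(t)\ge1 .
\]
\item[(ii)] There is a compact $\mathcal K\subset\cH$ such that, for every bounded $B$,
\[
\limsup_{t\to\infty}\ \dist_{\cH}(S_tB,\mathcal K)/\varrho(t)\le1 .
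\]
\end{itemize}
\end{theorem}

Since $s_*>0$ exactly when $h\neq0$, the two theorems give the following.

\begin{corollary}
For the coefficients \eqref{power}, an exponential attractor exists if and only if $\kappa>0$ or $h\ne0$. In that case {\bf I}--{\bf III} hold.
\end{corollary}

\begin{remark}
A force can restore compactness. If the zero set of $g$ is bounded, then $\cU=\emptyset$ once $\|A^{-1/2}h\|$ is large, because $s_*$ is then large. For example, let $f=0$ and $g(s)=(s-1)_+$. There is no compact attractor if $\|A^{-1/2}h\|<1$. There is a compact attractor without quasi-stability if $\|A^{-1/2}h\|=1$, and an exponential attractor if $\|A^{-1/2}h\|>1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main2}]
The equivalence follows from Propositions~\ref{QS} and \ref{noQS} below, and its form for nondecreasing $g$ from Corollary~\ref{cor1}. Let $\cU=\emptyset$, and take $\cB,T,L,\theta,\beta$ from Proposition~\ref{QS}. For $x\in\cB$, apply \eqref{qs2} to $x$ and $S_sx$. Since $\|u(t+s)-u(t)\|\le Cs$, we get
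\begin{equation}\label{shift}
\nH{S_{t+s}x-S_tx}\le Ce^{-\beta t}\nH{S_sx-x}+Cs .
\end{equation}

\emph{Regularity.} Let $\bu(t)=S_tx$ with $x\in\cB$. Fix $t$ and put $\tau=e^{-\beta t}$. By \eqref{shift}, $\nH{\bu(t+s)-\bu(t)}\le C\tau$ for $0\le s\le\tau$. Hence $w_1=\tau^{-1}(u(t+\tau)-u(t))$ satisfies $\|\nabla w_1\|\le C$ and $\|w_1-u_t(t)\|\le C\tau$.

The operator $\mathcal Aw=-\Delta w+f_0(w)$ from $H^1_0$ to $H^{-1}$ is strongly monotone, and Lipschitz on bounded sets. Averaging the equation, we see that
\[
k:=\frac1\tau\int_t^{t+\tau}\mathcal Au\,ds=\frac{u_t(t)-u_t(t+\tau)}\tau+\frac1\tau\int_t^{t+\tau}(h+Ku-au_t)\,ds
\]
satisfies $\|k\|\le C$ and $\|k-\mathcal Au(t)\|_{H^{-1}}\le C\tau$. So $w_0=\mathcal A^{-1}k$ satisfies $\|\nabla(w_0-u(t))\|\le C\tau$. Testing $\mathcal Aw_0=k$ with $f_0$ applied to truncations of $w_0$ gives $\|f_0(w_0)\|\le\|k\|$, and thus $\|\Delta w_0\|\le C$. There is therefore a closed ball $\mathcal D$ of $\cH_1$ with
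\begin{equation}\label{smooth}
\dist_{\cH}(S_t\cB,\mathcal D)\le Ce^{-\beta t}.
\end{equation}
Hence $\fA\subset\mathcal D$. The equation then bounds $u_{tt}$, and {\bf II} follows.

Let $x=(u_0,u_1)\in\cB\cap\mathcal D$. Then $\|u_0\|_\infty\le C$, and the free wave with data $x$ is Lipschitz in time with values in $\cH$. By Duhamel's formula and \eqref{flip},
\[
\nH{S_sx-x}\le Cs+C\int_0^s\bigl(1+\|u\|_{12}^4\bigr)\nH{S_rx-x}\,dr .
\]
By \eqref{strB} and Gronwall's lemma, $\nH{S_sx-x}\le Cs$ for $s\le1$. In view of \eqref{shift}, orbits starting in $\cB\cap\mathcal D$ are uniformly Lipschitz in time.

\emph{Exponential attractor.} We adapt the covering constructions of \cite{EMZ,MaPr}. By \eqref{qs1}, the map $x\mapsto u|_{[0,T]}$ is Lipschitz from $\cB$ to $C([0,T];H^1_0)\cap C^1([0,T];L^2)$. This space embeds compactly in $C([0,T];L^2)$. Fix $\theta_1<1$ larger than $\theta$ and $e^{-\beta T}$.

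There is then a number $n_0\ge2$, independent of $r$, with the following property. Each subset of $\cB$ of diameter at most $r$ splits into at most $n_0$ parts, on each of which the last term of \eqref{qs1} is at most $(\theta_1-\theta)r$. The images of these parts under $S_T$ have diameter at most $\theta_1r$. By induction, $S_{kT}\cB$ is a union of at most $n_0^k$ sets of diameter at most $C\theta_1^k$.

By \eqref{smooth}, there are sets $V_k\subset\mathcal D$, with at most $n_0^k$ points, whose Hausdorff distance from $S_{kT}\cB$ is at most $C\theta_1^k$. Since $\cB$ is a neighborhood of $\fA$, we have $V_k\subset\cB$ for $k\ge k_0$. The set
\[
\fA_{\exp}=\overline{\bigcup_{k\ge k_0}\bigcup_{t\ge0}S_tV_k}
\]
is positively invariant and attracts bounded sets exponentially.

To estimate its dimension, fix an integer $l\ge1$ with $L\theta_1^l\le\theta_1$, and let $n\ge1$. There are three kinds of points.
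\begin{itemize}
\item If $t\ge nT$, then $S_tV_k\subset S_{nT}\cB$.
\item If $t\le nT$ and $k\ge ln$, then $S_tV_k$ lies within $CL^n\theta_1^k\le C\theta_1^n$ of $S_{nT}\cB$.
\item The remaining points lie on at most $n_0^{ln}$ curves of length at most $Cn$.
\end{itemize}
So $Cn\,n_0^{ln}\theta_1^{-n}$ closed balls of radius $C\theta_1^n$ cover $\fA_{\exp}$. Hence this set is compact and has finite fractal dimension. This proves {\bf III}. Since $\fA\subset\fA_{\exp}$, it also proves {\bf I}.
\end{proof}

\subsection{Quasi-stability}
For two solutions of \eqref{P} we write $z=u^1-u^2$ and $Z=(z,z_t)$.

\begin{proposition}[Quasi-stability estimate]\label{QS}
Let $\cU=\emptyset$. There are a bounded, positively invariant, absorbing neighborhood $\cB$ of $\fA$ and constants $T,L\ge1$, $\theta\in(0,1)$, $\beta>0$ such that, for solutions starting in $\cB$,
\begin{gather}
\int_0^T\|u\|_{12}^4\,dt\le C,\label{strB}\\
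\sup_{[0,T]}\nH{Z}\le L\nH{Z(0)},\qquad\nH{Z(T)}\le\theta\nH{Z(0)}+C\sup_{[0,T]}\|z\|,\label{qs1}\\
\nH{Z(t)}\le Ce^{-\beta t}\nH{Z(0)}+C\sup_{[0,t]}\|z\|,\qquad t\ge0.\label{qs2}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: the damping is positive on average.} Let $X_R$ contain the closed $1$-neighborhood of $\fA$ in $\cH$. Along orbits in $X_R$ we have $0\le a\le\bar a$ for a constant $\bar a$. We claim that, for some $T\ge1$ and $\alpha>0$,
\begin{equation}\label{avg}
\int_0^Ta(t)\,dt\ge\alpha\qquad\text{for all orbits in }X_R .
\end{equation}
By \eqref{norms}, the integral is a continuous function on the compact set $X_R$. If the claim failed, there would be $\xi_k\in X_R$ with $a\equiv0$ on $[0,2k]$. A subsequence of the orbits $t\mapsto\Phi_{k+t}\xi_k$ would converge to a full trajectory with $a\equiv0$. This contradicts $\cU=\emptyset$.

\emph{Step 2: high modes of the linear equation.} As in \cite{CLSZ}, positivity on average suffices at high frequencies. Let $a$ be as in Step 1, and let $y''+ay'+\lambda y=0$ with $\sqrt\lambda\ge\max\{1,\bar a\}$. Write $(\sqrt\lambda\,y,y')=r(\sin\vartheta,\cos\vartheta)$. Then
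\[
r'=-ar\cos^2\vartheta,\qquad\vartheta'=\sqrt\lambda+a\sin\vartheta\cos\vartheta\in\bigl[\tfrac12\sqrt\lambda,\tfrac32\sqrt\lambda\bigr].
\]
The set of $t\in[0,T]$ with $|\cos\vartheta|<\eta$ has measure at most $C\eta T$. Thus $\int_0^Ta\cos^2\vartheta\,dt\ge\eta^2(\alpha-C\eta T\bar a)$, which is positive for a small fixed $\eta$.

Consequently there are $N_0$ and $\theta_0<1$, independent of $a$, such that the propagator of $\Box y+ay_t=0$ from $0$ to $T$ has norm at most $\theta_0$ on $\mathcal Q_{N_0}\cH$. All its forward propagators are contractions, since $a\ge0$.

\emph{Step 3: the absorbing set.} For $0<\delta\le1$ let
\[
\cB_\delta=\{x\in\cH:\ \dist_{\cH}(S_tx,\fA)\le\delta\text{ for all }t\ge0\}.
\]
This set is bounded, positively invariant and absorbing. It is also a neighborhood of $\fA$: use attraction for large times, and joint continuity and invariance for bounded times.

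Put $u^\Lambda=u\mathbf 1_{\{|u|>\Lambda\}}$. Cover $\fA$ by finitely many $\delta$-balls centered at points with finitely many modes. This gives $\Lambda=\Lambda(\delta)\ge1$ and $N=N(\delta)\ge N_0$ such that
\begin{equation}\label{tails}
\|u^\Lambda\|_6+\|\mathcal Q_Nu_t\|\le C\delta\qquad\text{on }\cB_\delta .
\end{equation}
In particular $\|f(u)\|\le C_\Lambda+C\delta^{3/2}\|u\|_{14}^{7/2}$. For a small fixed $\delta_0$, estimate \eqref{sub} with the second triple now bounds $\int_0^T\|u\|_{14}^{7/2}dt$ uniformly on $\cB_{\delta_0}$. Since $\|w\|_{12}^4\le\|w\|_6^{1/2}\|w\|_{14}^{7/2}$, we obtain \eqref{strB} and
\begin{equation}\label{tailS}
\int_0^T\|u^\Lambda\|_{12}^4\,dt\le C\delta^{1/2}\qquad\text{on }\cB_\delta,\quad\delta\le\delta_0 .
\end{equation}
The first inequality in \eqref{qs1} follows from \eqref{gronwall}. These constants $C$ and $L$ do not depend on $\delta$.

\emph{Step 4: differences.} With $a_i=g(\nH{\bu^i}^2)$, we have
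\[
\Box z+a_1z_t=-(a_1-a_2)u^2_t-\bigl(f(u^1)-f(u^2)\bigr).
\]
By \eqref{glip} and \eqref{tails}, for every $\eps>0$,
\[
|a_1-a_2|\,\|\mathcal Q_Nu^2_t\|\le(\eps+C_\eps\delta)\nH{Z}.
\]
By \eqref{growth},
\[
\|f(u^1)-f(u^2)\|\le C\Lambda^4\|z\|+C\bigl(\|(u^1)^\Lambda\|_{12}^4+\|(u^2)^\Lambda\|_{12}^4\bigr)\nH{Z}.
\]
Step 2, Duhamel's formula and \eqref{tailS} give
\[
\nH{\mathcal Q_NZ(T)}\le\bigl(\theta_0+LT(\eps+C_\eps\delta)+CL\delta^{1/2}\bigr)\nH{Z(0)}+C_\delta\sup_{[0,T]}\|z\|.
\]
Choose $\eps$ and then $\delta$ so that the coefficient of $\nH{Z(0)}$ is less than $1$, and set $\cB=\cB_\delta$.

For the low modes, the equation gives $\|\mathcal P_Nz_{tt}\|\le C_N\|z_{tt}\|_{H^{-1}}\le C_N\nH{Z}$. Taylor's formula on $[T-\tau,T]$, with $0<\tau\le1$, yields
\[
\nH{\mathcal P_NZ(T)}\le C_NL\tau\nH{Z(0)}+C_N\tau^{-1}\sup_{[0,T]}\|z\| .
\]
For small $\tau$ we obtain \eqref{qs1}. Iteration gives \eqref{qs2}.
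\end{proof}

\begin{proposition}\label{noQS}
If $(\cH,S_t)$ is quasi-stable on a bounded absorbing set $\cB$, then $\cU=\emptyset$.
\end{proposition}

\begin{proof}
Suppose that $(\bv_0,m_0)\in\cU$. For $0<\eps\le1$ put $x_n=\bv_0+(0,\sqrt{m_0+\eps}\,\omega_n)$. The orbits of these points lie in $\cB$ after a time $t_0$ independent of $n$ and $\eps$. Fix $\tau$ with $b(\tau)\le1/2$ in \eqref{defQS}.

Let $(\bv(t),m(t))=\Phi_t(\bv_0,m_0+\eps)$, with damping coefficient $a_\eps$. By Proposition~\ref{limit}, $S_tx_n\rightharpoonup\bv(t)$ locally uniformly in $t$. Along a subsequence, $\nH{S_tx_n-\bv(t)}^2\to m(t)$ for almost every $t$. For these $t$,
\[
\lim_n\lim_k\nH{S_tx_n-S_tx_k}^2=2m(t).
\]
Apply \eqref{defQS} at time $\tau$ to $S_sx_n$ and $S_sx_k$, where $s\ge t_0$. The compact seminorm disappears in the limit. Hence $m(s+\tau)\le m(s)/2$ for almost every $s\ge t_0$, and by continuity for $s=t_0$. Since $m>0$, this means that
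\[
\int_{t_0}^{t_0+\tau}a_\eps\,dt\ge\ln2 .
\]
But $(\bv_0,m_0)$ is undamped, so the integral tends to $0$ as $\eps\to0$, by \eqref{norms}. This is a contradiction.
\end{proof}

\subsection{The optimal rate}

\begin{proof}[Proof of Theorem~\ref{main3}]
(i) For a small $m_0>0$, the points $x_n=(0,\sqrt{m_0}\,\omega_n)$ lie in $B$. The solution of \eqref{Pm} with data $(0,m_0)$ is
\[
\bv\equiv0,\qquad m(t)=(m_0^{-q}+q\gamma t)^{-1/q}.
\]
By Proposition~\ref{limit}, $S_tx_n\rightharpoonup0$ and $2E(S_tx_n)\to m(t)$. Put $\ell=\liminf_n\nH{S_tx_n}^2$. Then $\ell\le m(t)$ by (X2), and $m(t)\le\ell+C\ell^3$ because $|F(s)|\le C(s^2+s^6)$. The scalar product of $S_tx_n$ with $y$ tends to $0$ uniformly for $y\in\mathcal K$. Therefore
\[
\dist_{\cH}(S_tB,\mathcal K)^2\ge\ell\ge m(t)-Cm(t)^3=(1+o(1))\varrho(t)^2\qquad\text{as }t\to\infty.
\]

(ii) Every solution of \eqref{Pm} satisfies $m'\le-\gamma m^{1+q}$, and hence $m(t)\le\varrho(t)^2$. Let $\cB$ be an absorbing sublevel set of $E$, which exists by Corollary~\ref{cor1}. For $t>0$ we claim that
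\[
\limsup_{N\to\infty}\ \sup_{x\in\cB}\nH{\mathcal Q_NS_tx}\le\varrho(t).
\]
Indeed, let $x_n\in\cB$ and $N_n\to\infty$. Along a subsequence, $x_n$ converges in $X$, and so $S_tx_n\to(\bv,m)$ with $m\le\varrho(t)^2$. The claim follows from (X2) and the inequality $\nH{\mathcal Q_{N_n}S_tx_n}\le\nH{S_tx_n-\bv}+\nH{\mathcal Q_{N_n}\bv}$.

We pass to a compact attracting set as in \cite{ZZZ}. By the claim, there are finite sets $V_k$ whose Hausdorff distance from $S_k\cB$ is at most $(1+1/k)\varrho(k)$. Since $\dist_{\cH}(V_k,\fA)\to0$, the set $\mathcal K=\fA\cup\bigcup_kV_k$ is compact. If $S_{t_B}B\subset\cB$, then $S_tB\subset S_k\cB$ with $k=\lfloor t-t_B\rfloor$. As $\varrho(k)/\varrho(t)\to1$, the assertion follows.
\end{proof}

\appendix
\section{Terminology for Dynamical Systems}\label{app}
We follow \cite[Chapter 7]{CL}, and write $\dist_{\cH}(B,\mathcal K)=\sup_{x\in B}\inf_{y\in\mathcal K}\nH{x-y}$.

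A set is {\bf absorbing} if, for every bounded $B$, it contains $S_tB$ for all large $t$. A {\bf compact global attractor} is a compact set $\fA$ with $S_t\fA=\fA$ and $\dist_{\cH}(S_tB,\fA)\to0$ for every bounded $B$. The {\bf unstable set} $\mathcal M^u(Y)$ is the union of the full trajectories that approach $Y$ as $t\to-\infty$.

The {\bf fractal dimension} of a compact set is $\limsup_{\eps\to0}\ln n(\eps)/\ln(1/\eps)$, where $n(\eps)$ is the least number of $\eps$-balls covering it. An {\bf exponential attractor} is a compact, positively invariant set of finite fractal dimension that attracts each bounded set at an exponential rate.

A seminorm $\mathfrak n$ on $H^1_0(\Omega)$ is compact if it tends to zero along weakly null sequences. The system is {\bf quasi-stable} on $\cB$ if $S_t$ is Lipschitz on $\cB$, locally uniformly in $t$, and solutions starting in $\cB$ satisfy
\begin{equation}\label{defQS}
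\nH{Z(t)}^2\le b(t)\nH{Z(0)}^2+c(t)\sup_{0\le s\le t}\mathfrak n(z(s))^2 .
\end{equation}
Here $\mathfrak n$ is a compact seminorm, $c$ is locally bounded, $b\in L^1(0,\infty)$, and $b(t)\to0$ as $t\to\infty$.

\end{document}
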